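# Parity-breaking instability and stabilization of dipoles and vortices in coupled three-dimensional field oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Two repulsively coupled Gross-Pitaevskii fields in an isotropic harmonic trap have been described by a six-mode Galerkin approximation (GA) built on the *p*-wave level. The GA predicts a degenerate family of stable dipole-dipole and vortex-dipole ground states. We examine these predictions analytically in the full field equations. First, for purely inter-component repulsion and *arbitrary* norms, the true *p*-wave ground states are real, so the degeneracy is always lifted. Next, we reduce the weak-coupling spectrum of parity-breaking perturbations of the whole family to two explicit quintic equations. If the norms differ by at most a factor of five, every member of the family is unstable, and so is every six-mode oscillation of sufficiently low energy. We prove the nonlinear instability at arbitrarily weak coupling, with an asymptotically sharp lifetime. Finally, we prove that a weak central barrier confines all six-mode regimes to the *p*-wave level for exponentially long times, under perturbations of any symmetry.

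## I. Introduction

Binary Bose-Einstein condensates support three-dimensional states in which the components carry differently oriented vortex lines or nodal planes. Examples are the precessing cross vortices of Ref. [1]. For dominant inter-component repulsion, Driben, Konotop, Malomed, and Meier [2] projected the coupled Gross-Pitaevskii equations (GPEs) onto three *p*-wave modes per field. Their GA has a broadly degenerate set of ground states (GSs), which they reported to be stable. It also reproduces their simulations of periodic conversions between dipoles and vortices.

All inputs used in Ref. [2] are odd under $\mathbf r\to-\mathbf r$, and the GPEs preserve this property. An even perturbation opens a resonant channel, in which two atoms of the first excited level pass to the ground and second levels. This channel is familiar for *p*-band bosons [3]. Related resonances destabilize filled and coaxial vortices in planar binary condensates [4,5] and one-dimensional multicomponent modes [6]. Anharmonicity is known to improve the linear stability of excited modes [3,7]. A different instability, of excited states with equal profiles in both components, was recently studied in Ref. [8]. These works do not treat the three-dimensional family of Ref. [2].

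Our objective is to establish when the six-mode description holds in the full GPEs, without assuming a parity. The model is set up in Sec. II. In Sec. III we show that the degeneracy is lifted at all norms. The instability is derived in Sec. IV, and its suppression by a barrier in Sec. V. Section VI concludes the paper.

## II. The model and the Galerkin approximation

With $H_0=-\nabla^2+r^2$, the GPEs are

$$
\begin{aligned}
i\Phi_t&=(H_0+\sigma W)\Phi+(|\Psi|^2+g|\Phi|^2)\Phi,\\
i\Psi_t&=(H_0+\sigma W)\Psi+(|\Phi|^2+g|\Psi|^2)\Psi .
\end{aligned}\tag{1}
$$

Here $g\ge0$ is the relative self-repulsion. The barrier $\sigma W$ is absent until Sec. V. The model of Ref. [2] has $g=\sigma=0$.

Put $(\Phi,\Psi)=\sqrt{\Lambda\varepsilon}\,e^{-5it}U$, where $U=(u,v)$ and $\Lambda=16(2\pi)^{3/2}$. We fix $m=\int|u|^2>0$ and $n=\int|v|^2>0$, so the physical norms are $\Lambda\varepsilon m$ and $\Lambda\varepsilon n$. The norms, the angular momentum $\mathbf M$, and the energy $K+\sigma\langle U,WU\rangle+\varepsilon V$ are conserved, where

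$$
K=\langle U,(H_0-5)U\rangle,\qquad V=\Lambda\int\Big[|u|^2|v|^2+\frac g2\big(|u|^4+|v|^4\big)\Big]d\mathbf r .
$$

Distances are measured by $\|U\|^2=\langle U,H_0U\rangle$, which the energy keeps bounded. The letters $c,C$ denote positive constants independent of the small parameters.

Level $j$ of $H_0$ has eigenvalue $3+2j$ and parity $(-1)^j$. We write $U=p+U_\perp$, with $p$ on level 1, and split $U_\perp=\chi+\xi$ into its odd part $\chi$ and even part $\xi$. Then

$$
K\ge c\|\chi\|^2-C\|\xi\|^2. \tag{2}
$$

For an odd input on level 1, energy conservation therefore gives $\|U_\perp\|^2=O(\varepsilon)$ at all times. No such bound follows when $\xi\ne0$.

### A. Averaging

Write the perturbation of $K$ in the energy as $sP$. For $\sigma=0$ take $s=\varepsilon$ and $P=V$. For $\sigma\ge\varepsilon$ take $s=\sigma$ and $P=\langle U,WU\rangle+(\varepsilon/\sigma)V$. The linear flow has period $\pi$, and we denote the average of $P$ along it by $\overline P$. On bounded sets, the exact evolution over one period is the symplectic map

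$$
\mathcal T(U)=U-i\pi s\,\frac{\delta\overline P}{\delta U^*}+O(s^2). \tag{3}
$$

It extends holomorphically to independent complex $U,U^*$ and small complex $s$.

To justify this, we use the endpoint Strichartz estimate [9], which applies by Mehler's formula. It bounds the Duhamel integral from $L^2([0,\pi];L^{6/5})$ to $C([0,\pi];L^2)$. The Hölder and Sobolev inequalities bound $u_1u_2^*u_3$, its gradient, and its product with $\mathbf r$ in $L^{6/5}$ by $C\prod\|u_i\|$. The ladder operators commute with the linear flow up to phases. The Duhamel term is thus a bounded trilinear map in the norm $\|\cdot\|$, and Picard iteration gives (3).

By Cauchy's estimates, (3) also holds in $C^1$. For $\sigma=0$ it is an Euler step for the flow $\varphi_\tau$ generated by $\overline V$, with $\tau=\varepsilon t$. Over any fixed interval of $\tau$, the iterates of $\mathcal T$ approximate $\varphi_\tau$ in $C^1$ with error $O(\varepsilon)$, and $\overline V$ changes by $O(\varepsilon)$.

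### B. The three lowest levels

Let $\mathbf q=2\mathbf r$ and $\phi_0=\pi^{-3/4}e^{-r^2/2}$. Expand

$$
u=\Big[\alpha+\frac{a\cdot\mathbf q}{\sqrt2}+\frac{\mathbf q\cdot A\mathbf q/2-\operatorname{tr}A}{\sqrt2}+\dots\Big]\phi_0 ,
$$

where $a\in\mathbb C^3$, $A$ is a complex symmetric matrix, and dot products are bilinear. The norm is $|\alpha|^2+|a|^2+|A|^2+\dots$, with $|A|^2=\sum|A_{ik}|^2$. The amplitudes of $v$ are $\beta,b,B$.

Under the weight $(2\pi)^{3/2}\phi_0^4$, the vector $\mathbf q$ is standard Gaussian. The averaged cross term of $V$ is $16\sum_j\mathbb E|\Pi_j|^2$, where $\Pi_j$ collects the terms of $uv/\phi_0^2$ whose levels add up to $j$. Let $D=(\alpha B+\beta A)/\sqrt2$, and let colons denote Wick ordering. To the order needed,

$$
\begin{aligned}
\Pi_1&=(\alpha b+\beta a)\cdot\mathbf q/\sqrt2,\\
2\Pi_2&={:}(a\cdot\mathbf q)(b\cdot\mathbf q)+\mathbf q\cdot D\mathbf q{:}+a\cdot b-\operatorname{tr}D,\\
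4\Pi_3&={:}(a\cdot\mathbf q)(\mathbf q\cdot B\mathbf q)+(b\cdot\mathbf q)(\mathbf q\cdot A\mathbf q){:}-d\cdot\mathbf q,
\end{aligned}
$$

where $d=a\operatorname{tr}B-2Ba+b\operatorname{tr}A-2Ab$.

Wick's theorem gives the GA Hamiltonian,

$$
V(p)=4\big(|a|^2|b|^2+|a\cdot b|^2+|a^*\!\cdot b|^2\big)+2g\big(2|a|^4+|a\cdot a|^2+2|b|^4+|b\cdot b|^2\big). \tag{4}
$$

There is no term linear in $U_\perp$, so

$$
\overline V(U)=V(p)+O(\|U_\perp\|^2). \tag{5}
$$

With $T=ab^{\mathsf T}+ba^{\mathsf T}-(a\cdot b)\mathbb 1$, the part of the cross term that is quadratic in levels 0 and 2 is

$$
\begin{aligned}
V_2={}&8|\alpha b+\beta a|^2+4\sqrt2\operatorname{Re}\operatorname{tr}\big[T^*(\alpha B+\beta A)\big]+|d|^2\\
&+2|a|^2|B|^2+2|b|^2|A|^2+4|Ba^*|^2+4|Ab^*|^2\\
&+4\operatorname{Re}\big[(a^*\!\cdot b)\operatorname{tr}(B^*A)\big]+8\operatorname{Re}\big[(B^*b)\cdot(Aa^*)\big].
\end{aligned}\tag{6}
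$$

Each self-interaction contributes $g/2$ times (6), with both sets of amplitudes taken from the same field.

A perturbation on a level $j\ge3$ enters the quadratic Hamiltonian only through $\mathbb E|\Pi_{j+1}|^2$, which is a Hermitian form on that level. Its norm is therefore conserved by the linearized averaged flow.

## III. Ground states of the Galerkin approximation and of the coupled equations

Let $h(p)\ge0$ be the excess of (4) over its minimum at the same $|a|,|b|$. The GSs of the GA are the points with $h=0$.

For $g=0$, they satisfy $a\cdot b=a^*\cdot b=0$. This means that the real spans of $\{\operatorname{Re}a,\operatorname{Im}a\}$ and $\{\operatorname{Re}b,\operatorname{Im}b\}$ are orthogonal, so one of them is a line. Up to rotations, phases, and exchange of the fields,

$$
a=\sqrt m\,(c_+e_++c_-e_-),\qquad b=\sqrt n\,e_z,\qquad e_\pm=\frac{e_x\pm ie_y}{\sqrt2}, \tag{7}
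$$

with $c_\pm\ge0$ and $c_+^2+c_-^2=1$. We define

$$
\eta=2c_+c_-\in[0,1],\qquad \nu=m/n,\qquad k=1/\nu .
$$

The value $\eta=0$ gives the coaxial vortex-dipole complex, and $\eta=1$ gives orthogonal dipoles. The angular momentum is $|\mathbf M|=m\sqrt{1-\eta^2}$.

For $m=n=1$ and $0<g<1/2$, only the vortex-dipole complexes are GSs. Indeed, $S_a=\operatorname{Re}(aa^\dagger)$ has eigenvalues $0$ and $(1\pm\eta_a)/2$, where $\eta_a=|a\cdot a|$. Hence

$$
|a\cdot b|^2+|a^*\!\cdot b|^2=2\operatorname{tr}(S_aS_b)\ge\tfrac12(1-\eta_a)(1-\eta_b).
$$

Inserting this in (4) gives

$$
V(p)\ge4+10g+2(1-2g)(1-\eta_a)(1-\eta_b)+2g(\eta_a+\eta_b-1)^2 .
$$

The value $4+10g$ is attained exactly by the vortex-dipole complexes.

In the full GPEs, the counterpart of a *p*-wave GS is a minimizer of the energy among odd fields.

**Theorem 1.** *Let $g=\sigma=0$. For any positive norms, odd minimizers exist, and each of their components is real up to a constant phase. In particular, no state carrying a current is such a minimizer.*

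*Proof.* Existence follows because the energy space embeds compactly in $L^2\cap L^4$. A minimizer $(\Phi,\Psi)$ solves the stationary GPEs and is smooth. By unique continuation, $\Psi$ vanishes on no open set.

The field $\Phi$ lies in the lowest odd eigenspace $\mathcal E$ of $H_0+|\Psi|^2$. Any $\Phi'\in\mathcal E$ of the same norm gives the same energy, so $(\Phi',\Psi)$ is also a minimizer. Subtracting the two equations for $\Psi$ shows that $|\Phi'|^2-|\Phi|^2$ is constant. Being integrable, it is zero.

The space $\mathcal E$ has a real orthonormal basis. If this contained two functions $f_1,f_2$, we would have $f_1^2=f_2^2=(f_1+f_2)^2/2$, which forces $f_1=0$. Thus $\mathcal E$ is spanned by one real function. The same argument applies to $\Psi$. ∎

The argument is similar in spirit to the exclusion of unfilled shells in Hartree-Fock theory [10].

At small $\varepsilon$, comparison with (7) shows that the minimizer obeys $K+\varepsilon V(U)\le\varepsilon V_{\min}$, where $V_{\min}=4mn$. By (2), $\|\chi\|=O(\sqrt\varepsilon)$, and so $V(U)\ge V_{\min}-C\sqrt\varepsilon$. It follows that

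$$
K=O(\varepsilon^{3/2}),\qquad h(p)=O(\sqrt\varepsilon). \tag{8}
$$

Since $a$ and $b$ are real up to phases, the minimizer approaches the pair of orthogonal dipoles.

## IV. Analytical results: Parity-breaking instability

In this section $\sigma=0$. For a GS of the GA, let $\gamma\ge0$ be the largest growth rate, in the slow time $\tau$, of the averaged flow linearized on even perturbations. By Sec. II B, only levels 0 and 2 can contribute. Define

$$
R=w^2-3w-2,\qquad Y=\nu(w-2)-2,\qquad Q=\nu(w+1)(w+4)-2w+4,
$$

and

$$
P_1(w)=(w+2)(kR-2)\big[k(w+2)(w+4)+8\big]-4\eta^2w^2(w-2), \tag{9}
$$

$$
\begin{aligned}
P_2(w)={}&(1-\eta^2)(w-2)(wY-4)\,Q\\
&+\eta^2\,Y\big[\nu(w+2)(w+4)R-2(w^3-2w^2+4w+8)\big].
\end{aligned}\tag{10}
$$

**Theorem 2.** *For $g=0$ and the states (7):*

*(a) The rate $\gamma$ is the largest of the numbers $n|\operatorname{Im}w|$ over the roots of $P_1$ and $m|\operatorname{Im}w|$ over the roots of $P_2$.*

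*(b) If $\nu\ge1/5$, then $\gamma>0$ for every $\eta$. Hence all GSs are unstable when the norms differ by at most a factor of five, and orthogonal dipoles are unstable at every ratio of the norms.*

*(c) The vortex-dipole complex has $\gamma=0$ if and only if $\nu\le2-4\sqrt2/3\approx0.114$.*

*Moreover, for $m=n=1$ and $0<g<1/2$, the GSs have $\gamma\ge\sqrt{(1-2g)(7+2g)}>0$.*

### A. The spectrum of even perturbations

For $g=0$, we pass to the frame rotating with the phases of (7) by subtracting

$$
4n(|\alpha|^2+|A|^2)+4m(|\beta|^2+|B|^2)
$$

from (6). Reflection in $z$ splits the fourteen amplitudes into two blocks. In each block we use

$$
f=f_+e_++f_-e_-,\qquad F=c_+f_++c_-f_-,\qquad F'=c_-f_++c_+f_- .
$$

The first block consists of $\alpha$ and

$$
B=\sqrt{k/2}\,(fe_z^{\mathsf T}+e_zf^{\mathsf T}),\qquad
A=\frac{\rho}{\sqrt2}(\mathbb 1-e_ze_z^{\mathsf T})+\zeta e_ze_z^{\mathsf T}+\sum_\pm A_\pm e_\pm e_\pm^{\mathsf T}.
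$$

For $(\alpha^*,f_\pm,A_\pm,\rho,\zeta)\propto e^{-inw\tau}$, Hamilton's equations are

$$
\begin{gathered}
(w+4)\alpha^*=-4F,\qquad (w+2)A_\pm=2\sqrt2c_\pm f_\pm,\\
w\rho=-\sqrt2\zeta,\qquad (w-3)\zeta=\sqrt2(F'-\rho),\\
kwf_\pm=2\eta f_\mp+4c_\pm\alpha^*+2\sqrt2c_\pm A_\pm+\sqrt2c_\mp\zeta .
\end{gathered}
$$

Eliminating all variables but $f$ leaves $w(k-\mathcal M)f=0$, with

$$
(\mathcal Mf)_\pm=\frac{4c_\pm F}{w+4}-\frac{4c_\pm^2f_\pm}{w+2}+\frac{2c_\mp F'}{R}.
$$

Up to a constant factor, the characteristic polynomial is

$$
w^2(w+4)(w+2)^2R\,\det(k-\mathcal M)=w^2P_1 .
$$

The two zero roots are the transverse center-of-mass modes.

The second block is obtained by exchanging the roles of $A$ and $B$, and replacing $\alpha$ by $\beta$ and $k$ by $\nu$. With time dependence $e^{-imw\tau}$ and $S=B_++B_-$, its equations are

$$
\begin{gathered}
(w+4)\beta^*=-4F,\qquad w\rho=\sqrt2\eta S,\qquad (w+1)\zeta=\sqrt2F-\eta S,\\
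(w-2)B_\pm=\eta(\sqrt2\rho-\zeta)+2\sqrt2c_\mp f_\pm,\\
(\nu w-2)f_\pm=c_\pm(4\beta^*+\sqrt2\zeta)+2\sqrt2c_\mp B_\pm .
\end{gathered}
$$

For $\eta<1$, introduce $G=F'-\eta F$ and $S'=(c_-^2-c_+^2)(B_+-B_-)/2$. They obey

$$
(w-2)S'=\sqrt2G,\qquad (\nu w-2)G=2\sqrt2S'+\sqrt2(1-\eta^2)S .
$$

Eliminating $\beta^*,\rho,\zeta,G,S'$, whose determinant is $w^2(w+1)(w+4)Y$, gives

$$
\frac{wQ}{(w+1)(w+4)}F=\frac{\sqrt2\eta w}{w+1}S,
$$

$$
\Big[w-2-\frac{4\eta^2}{w}-\frac{2\eta^2}{w+1}-\frac{4(1-\eta^2)(w-2)}{wY}\Big]S=\frac{2\sqrt2\eta w}{w+1}F .
$$

The product of the two determinants is $w^2P_2$. The case $\eta=1$ follows by continuity. This proves (a).

For the vortex-dipole complex with $m=n=1$ and $g>0$, axial symmetry decouples $(\alpha^*,A_+,f_+)$. The self-interaction terms add $g\,[8|\alpha|^2+4|A_+|^2+8\sqrt2\operatorname{Re}(\alpha A_+)]$ in the rotating frame. The frequencies $\omega$ are then the eigenvalues of

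$$
\begin{pmatrix}-4-8g&-4\sqrt2g&-4\\ 4\sqrt2g&4g-2&2\sqrt2\\ 4&2\sqrt2&0\end{pmatrix}.
$$

Its characteristic polynomial is $\omega[\omega^2+(6+4g)\omega+16]$, which proves the last assertion of the theorem. The $z$-dependence factors out of this particular three-mode block, so it is the resonance of a planar filled vortex known from Ref. [4].

### B. Location of the roots

At $\eta=0$, the only factors of (9) and (10) that can have nonreal roots are $k(w+2)(w+4)+8$ and $Q$. The former has them for $\nu>1/8$. The latter has them when $9\nu^2-36\nu+4<0$, that is, when $|\nu-2|<4\sqrt2/3$. This proves (c), and also (b) at $\eta=0$.

Now let $0<\eta\le1$ and $0<k\le5$, and suppose that all roots of $P_1=\sum_j\pi_jw^j$ are real. The coefficients are

$$
\begin{gathered}
\pi_5=k^2,\qquad \pi_4=5k^2,\qquad \pi_3=6k-6k^2-4\eta^2,\\
\pi_2=8\eta^2-24k-60k^2,\qquad \pi_1=-16-104k-88k^2,\qquad \pi_0=-32(1+k)^2 .
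\end{gathered}
$$

*Positive roots.* If $\pi_3<0<\pi_2$, then $\pi_2\le8$ and $\pi_2\le2|\pi_3|$. This gives $\pi_2^2\le16|\pi_3|<\pi_1\pi_3$, contrary to Newton's inequality. The coefficients therefore have exactly one sign change, and by Descartes' rule there is exactly one positive root. Zero is not a root.

*Negative roots.* With $w=-y$, the equation becomes

$$
\eta^2=\psi(y)\equiv\frac{(y-2)(kR-2)\,[k(y-3)^2+8-k]}{4y^2(y+2)},\qquad R=y^2+3y-2 .
$$

The square bracket is positive. Let $y_*$ be the positive solution of $kR=2$. Then $\psi>0$ only for $y<\min(2,y_*)$ and for $y>\max(2,y_*)$.

On the first interval, all three factors of the numerator decrease in modulus, so $\psi'<0$. On the second interval, $k/(kR-2)>1/R$ gives

$$
\frac{\psi'}{\psi}>\frac4{y^2-4}-\frac{3y-4}{yR}+\frac{2k(y-3)}{k(y-3)^2+8-k}.
$$

For $y\ge3$ this is positive, because $R>y^2-4$. For $2<y<3$, put $x=3-y$ and use $k\le5$:

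$$
(y-2)\frac{\psi'}{\psi}>\frac4{y+2}-\frac{3y-4}{y}\cdot\frac{y-2}{R}-\frac{10x(1-x)}{5x^2+3}\ge\frac45-\frac53\cdot\frac1{16}-\frac23=\frac7{240}.
$$

Here we used $(y-3)(y-10)\ge0$ and $40x^2-30x+6>0$. There are thus at most two negative roots, both simple.

A quintic has five roots, so we have a contradiction. For orthogonal dipoles, the fields can always be labeled so that $\nu\ge1$. This completes the proof of Theorem 2. ∎

For $g=0$ and equal physical norms $N$, the growth rate in the original time is $\gamma N/\Lambda$ to leading order, with $\gamma$ evaluated at $m=n=1$. The vortex-dipole complex has $\gamma=\sqrt7$. Orthogonal dipoles have $\gamma\approx2.15$, from the roots of $w^4+w^3-8w^2-44w-32$. Extrapolating to the value $N=5.5$ used in Ref. [2] gives e-folding times of about 17 and 21. These are shorter than the oscillation periods reported there for that norm.

### C. Nonlinear evolution in the full equations

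The next theorem applies to odd solutions that need not be stationary.

**Theorem 3.** *Let $p_0$ be one of the GSs in Theorem 2, with $\gamma>0$, and fix $0<\gamma_-<\gamma<\gamma_+$. There are constants $d_0,\delta_*,\varepsilon_0,C>0$ and a nonempty open cone $\mathcal C$ of even perturbations with the following property. Let $\varepsilon<\varepsilon_0$, and let $\hat U$ be odd, with*

$$
\|\hat U-p_0\|\le d_0,\qquad K(\hat U)\le d_0\varepsilon .
$$

*Let $\xi_0\in\mathcal C$ have norm $\delta\in(0,\delta_*)$. Then the even part of the solution with input $\hat U+\xi_0$ first reaches the norm $\delta_*$ at a time $t_*$ satisfying*

$$
\frac{\ln(\delta_*/\delta)-C}{\gamma_+\varepsilon}\le t_*\le\frac{\ln(\delta_*/\delta)+C}{\gamma_-\varepsilon}. \tag{11}
$$

*Proof.* Let $\mathcal O$ be the compact orbit of $p_0$ under rotations and the two phase shifts. For $p\in\mathcal O$, let $\mathcal L_p$ be the linearized generator on even perturbations, in the rotating frame. Let $E_p$ be its spectral projector onto the eigenvalues with real part $\gamma$. These operators are covariant under the symmetries, and hence continuous in $p$.

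Increasing $\gamma_-$ if necessary, we may assume that it exceeds the real parts of all other eigenvalues. Levels $j\ge4$ evolve isometrically. We can therefore choose $L$ so large that

$$
\begin{gathered}
\|e^{L\mathcal L_p}E_p\xi\|\ge4e^{\gamma_-L}\|E_p\xi\|,\qquad \|e^{L\mathcal L_p}\|\le\tfrac12e^{\gamma_+L},\\
\|e^{L\mathcal L_p}(1-E_p)\xi\|\le e^{\gamma_-L}\|(1-E_p)\xi\| .
\end{gathered}\tag{12}
$$

Define $\mathcal C_p=\{\xi:\|(1-E_p)\xi\|<\|E_p\xi\|\}$ and $\mathcal C=\mathcal C_{p_0}$. Divide time into windows of $\lfloor L/(\pi\varepsilon)\rfloor$ periods, and denote the state after $j$ windows by $U_j$.

*Growth near $\mathcal O$.* Suppose that $U_j$ and $U_{j+1}$ lie within a small distance $d_1$ of points $p_j,p_{j+1}\in\mathcal O$. The exact evolution maps odd fields to odd fields. By the $C^1$ approximation of Sec. II A,

$$
\xi_{j+1}=\big[D\varphi_L(p_j)+O(d_1+\varepsilon)\big]\xi_j,\qquad p_{j+1}=\varphi_L(p_j)+O(d_1+\varepsilon).
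$$

Here $\varphi_L(p_j)$ is a phase shift of $p_j$, and $D\varphi_L(p_j)$ is $e^{L\mathcal L_{p_j}}$ followed by the same shift. For small $d_1$ and $\varepsilon$, the margins in (12) show that $\xi_j\in\mathcal C_{p_j}$ implies

$$
\xi_{j+1}\in\mathcal C_{p_{j+1}},\qquad \|E_{p_{j+1}}\xi_{j+1}\|\ge e^{\gamma_-L}\|E_{p_j}\xi_j\|,\qquad \|\xi_{j+1}\|\le e^{\gamma_+L}\|\xi_j\|. \tag{13}
$$

Within one window, $\|\xi\|$ changes by at most a bounded factor. Thus (11) follows once we show that $U_j$ stays within $d_1$ of $\mathcal O$ until $t_*$.

*Confinement near $\mathcal O$.* Assume that this holds for all indices below $j$, and that $\|\xi_j\|\le\delta_*$. Then $\xi$ has grown geometrically up to index $j$, apart from a bounded factor. Energy conservation and (2) give

$$
\|\chi_j\|^2\le C(\varepsilon+\delta_*^2).
$$

To control $\overline V$, let $l\le j$ be the last index with $\|\xi_l\|^2\le d_0\varepsilon$. If such an index exists, then $\delta^2\le Cd_0\varepsilon$, and energy conservation gives

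$$
c\|\chi_l\|^2+\varepsilon V(U_l)\le\varepsilon V(U_0)+Cd_0\varepsilon .
$$

Consequently $\|\chi_l\|=O(\sqrt\varepsilon)$. Since $V=\overline V$ on level 1, we obtain $\overline V(U_l)\le V(p_0)+C(d_0+\sqrt\varepsilon)$. If no such index exists, set $l=0$. Then $\overline V(U_l)\le V(p_0)+C(d_0+\delta_*)$ directly.

In either case, geometric growth implies $j-l\le C\ln[1/(d_0\varepsilon)]$. Each window changes $\overline V$ by $O(\varepsilon)$. Hence

$$
\overline V(U_j)\le V(p_0)+C(d_0+\delta_*+\sqrt\varepsilon)+C\varepsilon\ln[1/(d_0\varepsilon)] .
$$

The level-1 part of $U_j$ thus has nearly the same norms and $|\mathbf M|$ as $p_0$, and nearly minimal energy. Choose $d_0$ and $\delta_*$ small, and then $\varepsilon_0$ small. By compactness, $U_j$ lies within $d_1$ of the set of GSs having the norms and $|\mathbf M|$ of $p_0$.

By Sec. III, this set consists of $\mathcal O$ and at most one other, disjoint orbit, in which the fields exchange roles. The other orbit cannot be reached, because $U_j$ is already within $O(d_1+\varepsilon)$ of $\mathcal O$. This closes the induction. ∎

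The escape amplitude $\delta_*$ depends on neither $\varepsilon$ nor $\delta$. Two consequences follow.

1. By (8), the exact odd minimizers of Theorem 1 satisfy the hypotheses at small $\varepsilon$. They are therefore **orbitally unstable at every fixed ratio of the norms**.
2. Let $g=0$ and $1/5\le m/n\le5$, or let $m=n$ and $0<g<1/2$. The GS set is compact, so there is an $h_0>0$ such that, at small $\varepsilon$, **every six-mode input with $h<h_0$ is unstable**. For $g=0$ this includes the rocking dipole pairs of Ref. [2] with initial angles sufficiently close to $90^\circ$.

## V. Stabilization by a central barrier

Let $W\ge0$ be radial and bounded, with bounded gradient. Denote its expectation values on levels 0 and 1 by $W_0$ and $W_1$, and assume

$$
W_0>2W_1. \tag{14}
$$

For example, $W=e^{-2r^2}$ has $W_0=3W_1$.

**Theorem 4.** *Fix $g\ge0$, $m$, $n$, and $W$ obeying (14). There are constants $\kappa_0,\sigma_0,c,C>0$ such that the following holds for $\kappa_0\varepsilon\le\sigma\le\sigma_0$. Every solution with $\|U_\perp(0)\|\le1$, of any symmetry, satisfies*

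$$
\|U_\perp(t)\|^2+\frac\varepsilon\sigma h(t)\le C\Big[\|U_\perp(0)\|^2+\frac\varepsilon\sigma h(0)+\sigma\Big]\equiv\Delta,\qquad |t|\le e^{c/\sigma}. \tag{15}
$$

*On every subinterval of length $1/\varepsilon$, the amplitudes $e^{i\sigma W_1t}p(t)$ follow a solution of the GA with error $O(\Delta+\sigma^2/\varepsilon)$.*

Take, for example, $\sigma=\varepsilon^{2/3}$ and $\|U_\perp(0)\|^2\le\varepsilon^{1/3}$. For any initial six-mode amplitudes, both the share of the omitted modes and the error on each subinterval are then $O(\varepsilon^{1/3})$, up to times $\exp(c\varepsilon^{-2/3})$. Without the barrier, the lifetime (11) is only of order $\varepsilon^{-1}\ln(1/\delta)$.

### A. An almost conserved quantity

We first show that

$$
\overline P(\mathcal T^\ell U)-\overline P(U)=O(s)\qquad\text{for }|\ell|\le e^{c/s}, \tag{16}
$$

uniformly in $\varepsilon/\sigma\le1$. The method is exponential averaging [11], which was applied to nonlinear Schrödinger equations in Ref. [12]. We use the interpolation of iterates from Ref. [13], and give the argument because our phase space is infinite-dimensional.

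By (3) and induction, the coefficient of $s^j$ in $\mathcal T^\ell(U)$ is a polynomial in $\ell$ of degree at most $j$. This defines $\mathcal T^\ell$ as a formal series for real $\ell$. Polynomial identities valid at all nonnegative integers hold identically. Hence $\mathcal T^\ell$ commutes with $\mathcal T$ and preserves the form $\Omega=2\operatorname{Im}\langle\cdot,\cdot\rangle$.

The generator $\partial_\ell\mathcal T^\ell|_{\ell=0}=\sum_{j\ge1}s^jZ_j$ is therefore Hamiltonian on a ball. Its Hamiltonian is $I=\sum s^jI_j$, where

$$
I_j(U)=\int_0^1\Omega\big(Z_j(\theta U),U\big)\,d\theta,\qquad I_1=\pi\overline P .
$$

Commutation with $\mathcal T$ gives $d(I\circ\mathcal T)=dI$. Since $\mathcal T(0)=0$, we have $I\circ\mathcal T=I$ as formal series.

By Newton's interpolation formula, $Z_j$ is the coefficient of $s^j$ in

$$
\sum_{l=1}^j\frac1l\sum_{\ell=0}^l(-1)^{\ell+1}\binom l\ell\mathcal T^\ell(U).
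$$

On a fixed complex ball, the first $j$ iterates stay bounded for $|s|\le c/j$. This sum is then bounded by $C2^j$, and Cauchy's estimate gives $|I_j|\le C(2j/c)^j$.

Let $I^{[J]}$ be the series truncated at order $J$. For $|s|\le c/(4J)$, the difference $I^{[J]}\circ\mathcal T-I^{[J]}$ is uniformly bounded and vanishes to order $J+1$ in $s$. By the Schwarz lemma, it is at most $C(4J|s|/c)^{J+1}$. The choice $J=\lfloor c/(4es)\rfloor$ makes it exponentially small in $1/s$, while $I^{[J]}=\pi s\overline P+O(s^2)$. The solution stays bounded, so summing over the periods proves (16), with a smaller $c$.

### B. Confinement to the p-wave level

By (14), we can choose $\lambda$ with $W_1<\lambda<W_0-W_1$. Let $\overline W$ be the averaged operator, which preserves each level, and set

$$
\mathcal J=\langle U,\overline WU\rangle-W_1(m+n)+\lambda K/2 .
$$

This quadratic form vanishes on level 1, because $W$ is radial. Per unit norm, it equals $W_0-W_1-\lambda>0$ on level 0, and it is at least $\lambda(j-1)-W_1>0$ on level $j\ge2$. Therefore

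$$
c\|U_\perp\|^2\le\mathcal J\le C\|U_\perp\|^2 .
$$

Energy conservation shows that $K$ changes by $O(\sigma)$. Together with (16), this shows that $\mathcal J+(\varepsilon/\sigma)\overline V$ changes by $O(\sigma)$ for $|t|\le e^{c/\sigma}$, at multiples of the period.

The minimum of (4) is Lipschitz in the norms. Equation (5) thus gives

$$
\overline V=\text{const}+h(p)+O(\|U_\perp\|^2).
$$

For large $\kappa_0$, the last term, multiplied by $\varepsilon/\sigma$, is absorbed by $\mathcal J$. This proves (15) at multiples of $\pi$. Between them, the solution differs by $O(\sigma)$ from the linear evolution, which preserves $p$ and $\|U_\perp\|$.

Finally, project (3) onto level 1. One period takes $p$ to

$$
e^{-i\pi\sigma W_1}\Big[p-i\pi\varepsilon\frac{\partial V(p)}{\partial p^*}\Big]+O(\sigma^2+\varepsilon\Delta).
$$

After removal of the common phase, this is an Euler step of the GA. Gronwall's inequality over $O(1/\varepsilon)$ periods gives the stated error. ∎

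## VI. Conclusion

For purely inter-component repulsion, the degeneracy of the *p*-wave ground states predicted by the GA is lifted at all norms, in favor of real states. At weak coupling, those states are unstable against parity-breaking perturbations. For comparable norms, so are all sufficiently low-energy six-mode regimes. At equal norms, the instability persists for $g<1/2$, which includes the value $g\approx1/15$ proposed in Ref. [2]. Exactly odd inputs cannot reveal it. A barrier that is weak compared with the trap, but strong compared with the interaction, restores the six-mode description for exponentially long times.

Theorems 3 and 4 concern sufficiently small norms, and we have not evaluated the smallness thresholds. Theorem 4 compares the solution with the GA on successive finite intervals, not with a single GA orbit over the whole time. In the purely harmonic trap, the stability of the large-amplitude oscillations of Ref. [2] remains open. At weak coupling, their linear stability against even perturbations reduces to the finite-dimensional, time-dependent problem defined by Eq. (6).
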